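# A short direct proof of the Hecke relations for period functions of Γ₀(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraczek, Mayer and Mühlenbruch proved that the "Hecke like" operators $\tilde T_{n,m}$ on period functions for $\Gamma_0(n)$ satisfy Hecke relations, by transporting them to Maass cusp forms. We prove these relations directly from the definition, using only sublattices of $\mathbb Z^2$. The proof applies to every solution of the three-term equation, for every spectral parameter and without growth conditions.

## 1. Introduction

Let $E(n,\beta)$ be the space of all holomorphic solutions of the three-term (Lewis) equation for $\Gamma_0(n)$ with parameter $\beta$. The period functions form the subspace $\mathrm{FE}(n,\beta)$ cut out by growth conditions. Hilgert, Mayer and Movasati [HMM] derived operators $\tilde T_{n,m}$ on these functions from the transfer operator of the geodesic flow. The definitions are recalled in §2.

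**Theorem.** *Let $n\ge1$ and $\beta\in\mathbb C$. The operators $\tilde T_{n,m}$ map $E(n,\beta)$ to itself. On this space*

$$\tilde T_{n,m}\tilde T_{n,k}=\tilde T_{n,mk}\qquad\text{if }\gcd(m,k)=1,$$

*and for every prime $p$ and every $e\ge 1$,*

$$
\tilde T_{n,p}\tilde T_{n,p^e}=
\begin{cases}
\tilde T_{n,p^{e+1}} & \text{if } p\mid n,\\
\tilde T_{n,p^{e+1}}+p\,\tilde T_{n,p^{e-1}} & \text{if } p\nmid n,\ e>1,\\
\tilde T_{n,p^{2}}+(p+1)\,\tilde T_{n,1} & \text{if } p\nmid n,\ e=1.
\end{cases}
$$

Restricted to $\mathrm{FE}(n,\beta)$, these identities are the main theorem of Fraczek, Mayer and Mühlenbruch [FMM, Theorem 2.14]. They include a factor $\left(\begin{smallmatrix}p&0\\0&p\end{smallmatrix}\right)$ in the last terms, which is the identity under the slash action.

**Previous proofs.** The only proof I know for general $n$ is that of [FMM], whose authors write that they did not succeed in proving the theorem directly from the definition. They use the bijection between period functions and Maass cusp forms [LZ, DH, Mü2]. They identify $\tilde T_{n,m}$ with an operator on cusp forms through an integral transform and a long comparison of coset representatives. They then prove the relations on cusp forms, with separate arguments for $p\mid n$, for $p\nmid n$ and for coprime indices.

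For $n=1$ there is also an algebraic route, through Mühlenbruch's product formula [Mü1, Theorem 2]. Its proof starts from the product formula of Choie and Zagier [CZ]. It then uses a graph argument in $\mathrm{PSL}_2(\mathbb Z)$ to return to matrices with nonnegative entries.

**What is new.** The proof below has two steps.

1. We prove the Hecke relations for certain sums of matrices $H_m$, which do not depend on $n$, by joining chains of lattice bases (§3). This is a form of the known level-one product formula, but the proof needs neither [CZ] nor the graph argument.
2. We show that $\tilde T_{n,m}$ is the action of $H_m$ on a module attached to $n$, whether or not $m$ and $n$ are coprime (§4). The case $p\mid n$ then needs no separate argument, because the scalar matrix $p$ acts as zero on this module.

No automorphic forms, integrals or coset representatives are used. The only outside facts about lattices that we need are the Hermite and Smith normal forms. The result is also more general than that of [FMM], whose argument applies to the solutions that come from cusp forms.

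**Credits.** Lemma 1 is the classical contraction argument for Hirzebruch–Jung continued fractions (see [Fu, §2.6]), and a version for Farey sequences appears in [HMM, §2]. Multiplying Hecke operators by counting sublattices is also classical [Se, Ch. VII, §5]. The module in §4 uses Merel's convention that non-primitive Manin symbols are zero [Me]. Paşol and Popa [PP] similarly use level-independent Hecke elements on period polynomials. No result of these works is assumed.

## 2. Definitions

### Lattices

Vectors are rows, and a *lattice* is a subgroup of finite index in $\mathbb Z^2$. Each lattice $\Lambda$ equals $\mathbb Z^2A_\Lambda$ for a unique Hermite matrix

$$A_\Lambda=\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad a>0,\quad 0\le b<d.$$

Let $\mathcal L_m(\Lambda)$ be the set of lattices $M\subset\Lambda$ with $\Lambda/M$ cyclic of order $m$, and put $\mathcal L_m=\mathcal L_m(\mathbb Z^2)$. By the Smith normal form, $\mathcal L_m$ consists of the lattices of index $m$ that are *primitive*, meaning not contained in $p\mathbb Z^2$ for any prime $p$. We use two facts.

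**(A)** If $\Lambda=\mathbb Z^2B$, then $L\mapsto LB$ is a bijection $\mathcal L_m\to\mathcal L_m(\Lambda)$.

**(B)** If $M\in\mathcal L_{nm}$, then $\Lambda=M+m\mathbb Z^2$ is the only lattice of index $m$ containing $M$. Moreover $\Lambda\in\mathcal L_m$ and $M\in\mathcal L_n(\Lambda)$.

Fact (A) holds because $B$ is an isomorphism $\mathbb Z^2\to\Lambda$. Fact (B) describes the subgroup of index $m$ in the cyclic group $\mathbb Z^2/M$.

### The map $K$

For integers $a>c\ge0$ and $d>b>0$, put

$$K\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}q&-1\\1&0\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}qa-c&qb-d\\a&b\end{pmatrix},\qquad q=\lceil d/b\rceil\ge2 .$$

Here $qa-c>a$ and $0\le qb-d<b$. So, starting from $A_\Lambda$, we can apply $K$ until the upper right entry is $0$, which takes finitely many steps. Let

$$\mathcal O(\Lambda)=\{A_\Lambda,\ KA_\Lambda,\ K^2A_\Lambda,\ \dots\}$$

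be this finite orbit. Each of its matrices has nonnegative entries and positive determinant, and its rows form a basis of $\Lambda$.

### The equation and the operators

Let $\mathcal M$ be the monoid of $2\times2$ matrices with nonnegative integer entries and positive determinant. It contains

$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T'=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \langle p\rangle=\begin{pmatrix}p&0\\0&p\end{pmatrix}.$$

It acts on the right on the space $W$ of holomorphic functions on $\mathbb C\setminus(-\infty,0]$ by the slash action

$$(f|B)(z)=(\det B)^\beta(cz+d)^{-2\beta}f\Big(\frac{az+b}{cz+d}\Big),\qquad B=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

The rule $(f|B)|C=f|BC$ is clear for $z>0$, and so holds on the cut plane by analytic continuation. Note that $f|\langle p\rangle=f$.

The space $E(n,\beta)$ consists of the vectors $\phi=(\phi_L)_{L\in\mathcal L_n}$ with entries in $W$ that satisfy

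$$\phi_L=\phi_{LT^{-1}}|T+\phi_{LT'^{-1}}|T'\qquad(L\in\mathcal L_n).\tag{1}$$

The operators are

$$(\tilde T_{n,m}\phi)_L=\sum_{\substack{M\in\mathcal L_{nm}\\ M+n\mathbb Z^2=L}}\ \ \sum_{B\in\mathcal O(M+m\mathbb Z^2)}\phi_{MB^{-1}}\big|B .\tag{2}$$

Here $MB^{-1}\in\mathcal L_n$ by (A) and (B).

### Agreement with the notation of [FMM]

In [FMM] the components are indexed by $i\in I_n=\mathbb P^1(\mathbb Z/n)$, and the indices are identified with the Hermite matrices $A_i$ of determinant $n$ with coprime entries. We have only replaced $i$ by the lattice $\mathbb Z^2A_i$.

In this basis, the permutation representation in the three-term equation is their $\tilde\rho_n$. Its entry $\tilde\rho_n(g)_{ij}$ is $1$ exactly when $A_igA_j^{-1}\in\mathrm{SL}_2(\mathbb Z)$ (see [FMM, §4 and Theorem 6.1]). Thus $(\tilde\rho_n(g)\phi)_L=\phi_{Lg}$, which gives (1).

Their definition of the operators [FMM, Theorem 2.13] is

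$$(\tilde T_{n,m}\phi)_i=\sum_{s\in\sigma_{m,n}^{-1}(i)}\ \sum_j\phi_{l_{s,j}}\big|K^j(A_{\sigma_{n,m}(s)}).$$

Here $\sigma_{m,n}$ and $\sigma_{n,m}$ are the reductions of $I_{nm}$ modulo $n$ and modulo $m$. For $B=K^j(A_{\sigma_{n,m}(s)})$, the index $l=l_{s,j}$ is defined by $A_lBA_s^{-1}\in\mathrm{SL}_2(\mathbb Z)$. With $M=\mathbb Z^2A_s$, this condition says that $\mathbb Z^2A_l=MB^{-1}$.

It remains to translate the reductions. At level $N$, [FMM] attaches to $A=\left(\begin{smallmatrix}c&b\\0&N/c\end{smallmatrix}\right)$ the class of $wT$, where $w=(c,\,b+tN/c)$ and the integer $t$ is chosen so that $w$ has coprime entries. The inclusion $\mathbb Zw+N\mathbb Z^2\subset\mathbb Z^2A$ is an equality, since both sides have index $N$. So the class of $v$ corresponds to the lattice $\mathbb ZvT^{-1}+N\mathbb Z^2$. The two reductions are therefore $M\mapsto M+n\mathbb Z^2$ and $M\mapsto M+m\mathbb Z^2$, which gives (2).

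## 3. The Hecke relations for matrices

In the monoid ring $R=\mathbb Z[\mathcal M]$, write $\equiv$ for congruence modulo the right ideal $J=(1-T-T')R$. Put

$$\psi(\Lambda)=\sum_{B\in\mathcal O(\Lambda)}B,\qquad H_m=\sum_{\Lambda\in\mathcal L_m}\psi(\Lambda).$$

Since $K$ commutes with scaling, $\psi(p\Lambda)=\langle p\rangle\psi(\Lambda)$.

A *chain* for $\Lambda$ is a sequence of vectors $v_0,\dots,v_r$ with $r\ge1$, starting on the $y$-axis and ending on the $x$-axis, such that the matrices

$$B_j=\begin{pmatrix}v_j\\ v_{j-1}\end{pmatrix}\qquad(1\le j\le r)$$

lie in $\mathcal M$ and satisfy $\mathbb Z^2B_j=\Lambda$. The *sum* of the chain is $B_1+\dots+B_r\in R$. For example, the rows of the matrices in $\mathcal O(\Lambda)$ form a chain with sum $\psi(\Lambda)$.

**Lemma 1.** *The sum of any chain for $\Lambda$ is congruent to $\psi(\Lambda)$.*

*Proof.* We use induction on $r$. For $0<j<r$, the matrix $B_{j+1}B_j^{-1}$ lies in $\mathrm{SL}_2(\mathbb Z)$ and has second row $(1,0)$. Hence

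$$v_{j+1}+v_{j-1}=q_jv_j$$

for an integer $q_j$. It is positive because the vectors are nonzero and have nonnegative entries.

Suppose some $q_j=1$, and put $C=\left(\begin{smallmatrix}v_{j+1}\\ v_{j-1}\end{smallmatrix}\right)$. Then $B_j=TC$ and $B_{j+1}=T'C$. So $C\in\mathcal M$, $\mathbb Z^2C=\Lambda$ and $B_j+B_{j+1}\equiv C$. Deleting $v_j$ therefore gives a shorter chain with congruent sum, and induction applies.

Otherwise every $q_j\ge2$; this includes the case $r=1$. The second coordinates $y_j$ of the $v_j$ then satisfy $y_{j-1}-y_j\ge y_j-y_{j+1}$. Since $y_{r-1}>0=y_r$, it follows that

$$y_0>y_1>\dots>y_r=0.$$

Thus $B_1=A_\Lambda$. Also $0\le q_jy_j-y_{j-1}=y_{j+1}<y_j$, so $q_j=\lceil y_{j-1}/y_j\rceil$ and $B_{j+1}=KB_j$. The sum is therefore exactly $\psi(\Lambda)$. ∎

**Lemma 2.** *If $S$ is the sum of a chain for $\Lambda$, then*

$$H_mS\equiv\sum_{M\in\mathcal L_m(\Lambda)}\psi(M).$$

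*Proof.* Let the chain be $v_0,\dots,v_r$, with matrices $B_j$. By (A),

$$H_mS=\sum_{M\in\mathcal L_m(\Lambda)}\ \sum_{j=1}^r\psi(MB_j^{-1})\,B_j .$$

Fix $M$. For each $j$, multiply the vectors of the chain given by $\mathcal O(MB_j^{-1})$ on the right by $B_j$. We get a sequence of vectors in which each consecutive pair forms a matrix in $\mathcal M$ whose rows are a basis of $M$. This sequence starts on the ray through $(0,1)B_j=v_{j-1}$ and ends on the ray through $(1,0)B_j=v_j$.

A vector belonging to a basis of $M$ is the shortest nonzero vector of $M$ on its ray. So the last vector of the $j$-th sequence is the first vector of the next one. The $r$ sequences thus join to a chain for $M$, with sum $\sum_j\psi(MB_j^{-1})B_j$. By Lemma 1, this sum is congruent to $\psi(M)$. ∎

**Proposition 3.** *Let $p$ be prime and $e\ge1$. Put $\kappa=p+1$ if $e=1$, and $\kappa=p$ if $e>1$. Then*

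$$H_m(1-T-T')\equiv0\quad\text{for all }m,\tag{3}$$

$$H_mH_k\equiv H_{mk}\quad\text{if }\gcd(m,k)=1,\tag{4}$$

$$H_{p^e}H_p\equiv H_{p^{e+1}}+\kappa\,\langle p\rangle H_{p^{e-1}}.\tag{5}$$

*Proof.* The chains $(0,1),(1,0)$ and $(0,1),(1,1),(1,0)$ for $\mathbb Z^2$ have sums $1$ and $T+T'$. Lemma 2 therefore gives (3).

Next, apply Lemma 2 to $S=\psi(\Lambda)$ and sum over $\Lambda\in\mathcal L_k$. This gives

$$H_mH_k\equiv\sum_M N(M)\,\psi(M),$$

where $M$ runs over the lattices of index $mk$, and $N(M)$ is the number of cyclic subgroups of order $m$ in $G=\mathbb Z^2/M$ with cyclic quotient.

If $G$ is cyclic, then $N(M)=1$, and these $M$ together contribute $H_{mk}$. If $\gcd(m,k)=1$, then $N(M)\neq0$ forces $G$ to be cyclic. This proves (4).

Now let $m=p^e$ and $k=p$. A noncyclic $G$ with $N(M)\ne0$ is isomorphic to $\mathbb Z/p\times\mathbb Z/p^e$. By the Smith normal form, this group occurs exactly for $M=pM'$ with $M'\in\mathcal L_{p^{e-1}}$. Its number of elements of order $p^e$ is $p^2-1$ if $e=1$, and $p(p^e-p^{e-1})$ if $e>1$. Each cyclic subgroup of order $p^e$ has $p^e-p^{e-1}$ generators, and its quotient has order $p$ and so is cyclic. Hence $N(M)=\kappa$. Since $\psi(pM')=\langle p\rangle\psi(M')$, this proves (5). ∎

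## 4. Proof of the theorem

Fix $n$. Let $V$ be the space of all vectors $(\phi_L)_{L\in\mathcal L_n}$ with entries in $W$, written as formal sums $\phi=\sum_L\phi_L[L]$. Set $[\Lambda]=0$ whenever the lattice $\Lambda$ is not primitive, and define

$$(f[L])\cdot B=(f|B)\,[LB+n\mathbb Z^2]\qquad(f\in W,\ L\in\mathcal L_n,\ B\in\mathcal M).\tag{6}$$

This makes $V$ a right $R$-module. Indeed, for $v=(x,y)$ the lattice $\mathbb Zv+n\mathbb Z^2$ lies in $\mathcal L_n$ if $\gcd(x,y,n)=1$, and is not primitive otherwise. Every member of $\mathcal L_n$ has this form, by the Smith normal form. Writing $[v]=[\mathbb Zv+n\mathbb Z^2]$, rule (6) becomes

$$(f[v])\cdot B=(f|B)\,[vB].$$

This formula also holds when $[v]=0$, because then $[vB]=0$. So it defines an action.

We note two properties of this action.

- Equation (1) says exactly that $\phi\cdot(1-T-T')=0$. Hence $\phi\cdot J=0$ for every $\phi\in E(n,\beta)$.
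- We have $[pv]=[v]$ if $p\nmid n$, and $[pv]=0$ if $p\mid n$. Hence $\langle p\rangle$ acts on $V$ as the identity if $p\nmid n$, and as zero if $p\mid n$.

**Lemma 4.** *For all $m\ge1$ and $\phi\in V$, we have $\tilde T_{n,m}\phi=\phi\cdot H_m$.*

*Proof.* Expand $\phi\cdot H_m$ by (6) and substitute $M=LB$, using (A):

$$\phi\cdot H_m=\sum_{\Lambda\in\mathcal L_m}\ \sum_{M\in\mathcal L_n(\Lambda)}\ \sum_{B\in\mathcal O(\Lambda)}\big(\phi_{MB^{-1}}|B\big)\,[M+n\mathbb Z^2].$$

Suppose $M\subset p\mathbb Z^2$ for a prime $p$. Since $n\Lambda\subset M$ and $\Lambda$ is primitive, $p$ divides $n$. Then $M+n\mathbb Z^2\subset p\mathbb Z^2$, and the term vanishes.

So only the lattices $M\in\mathcal L_{nm}$ contribute. By (B), each of them occurs for exactly one $\Lambda$, namely $\Lambda=M+m\mathbb Z^2$. What remains is formula (2). ∎

*Proof of the Theorem.* Let $\phi\in E(n,\beta)$, so that $\phi\cdot J=0$. By Lemma 4 and (3),

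$$(\tilde T_{n,m}\phi)\cdot(1-T-T')=\phi\cdot H_m(1-T-T')=0.$$

Thus $\tilde T_{n,m}\phi\in E(n,\beta)$. For coprime $m$ and $k$, Lemma 4 and (4) give

$$\tilde T_{n,m}\tilde T_{n,k}\phi=\phi\cdot H_kH_m=\phi\cdot H_{mk}=\tilde T_{n,mk}\phi .$$

Finally, Lemma 4 and (5) give

$$\tilde T_{n,p}\tilde T_{n,p^e}\phi=\phi\cdot H_{p^e}H_p=\tilde T_{n,p^{e+1}}\phi+\kappa\,\tilde T_{n,p^{e-1}}\big(\phi\cdot\langle p\rangle\big).$$

Here $\phi\cdot\langle p\rangle$ is $0$ if $p\mid n$, and is $\phi$ if $p\nmid n$. These are the stated relations. ∎

## 5. Remarks

**Growth conditions.** The identities hold on all of $E(n,\beta)$, so they hold on $\mathrm{FE}(n,\beta)$ whichever growth conditions are imposed. That the operators preserve $\mathrm{FE}(n,\beta)$ is part of their construction, and was not used above.

For $\sigma=\operatorname{Re}\beta\ge0$, which covers all parameters of Maass cusp forms, this preservation is also immediate. The conditions of [Mü2] then say that each component $f$ satisfies $|f(x)|\ll(1+x)^{-2\sigma}$ on $(0,\infty)$. For $B\in\mathcal M$ this gives

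$$|(f|B)(x)|\ll\big((a+c)x+b+d\big)^{-2\sigma}\ll(1+x)^{-2\sigma}.$$

**Other coefficients.** The proof uses only that $W$ is a right $\mathbb Z[\mathcal M]$-module on which scalar matrices act trivially. For example, $W$ may be the space of all functions on $(0,\infty)$, with no regularity assumed. For an arbitrary right module $W$, the same proof gives the relations with the factor $\langle p\rangle$, acting componentwise, kept in the last terms.
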